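\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\mv}[2]{\ensuremath{#1{\to}#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UNT}{\textup{\textsc{Untangle}}}

\title{Computing shortest untanglings of closed curves\\ in the plane is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homotopy move changes a closed curve by creating or removing an empty loop or an empty bigon, or by flipping an
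empty triangle. Every generic closed curve in the plane can be untangled, that is, made simple, by such moves. We
prove that it is NP-complete to decide whether a given number of moves is enough. This remains true if the moves may
not create crossings, and if loop moves are forbidden. Minimizing the number of triangle flips alone, with all other
moves free, is NP-hard as well. The corresponding theorem for knot diagrams was known, but its proof relies on the
over- and underpasses that a curve lacks.

The reduction is from \textsc{Vertex Cover} and starts from Marc's gadget for the braid-move distance of wiring
diagrams. We show that the obstruction in this gadget is homological, so that it survives arbitrary homotopies. We
then join the wires into a single curve by a long spiral, which forces every short homotopy to treat them as separate
curves. The hardness extends to contractible curves on every fixed surface, to arrangements of pairwise crossing
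pseudocircles, and to descending diagrams of the unknot.
\end{abstract}

\section{Introduction}

\paragraph{Curves and homotopy moves.}
A \emph{curve} is an immersion of an oriented circle whose only self-intersections are finitely many transverse
double points, its \emph{crossings}. We denote their number by $\cro(\gamma)$. A generic homotopy changes a curve by
local operations of three kinds, the \emph{homotopy moves}. A \emph{loop move}, \mv10 or \mv01, removes or creates a
face with one corner. A \emph{bigon move}, \mv20 or \mv02, removes or creates a face with two corners. A
\emph{triangle move}, \mv33, carries one side of a triangular face over the opposite corner. An \emph{untangling} is
a sequence of moves after which no crossing is left. Let $h(\gamma)$ be the least number of moves, and $t(\gamma)$
the least number of triangle moves, in an untangling of $\gamma$. A triangle move removes no crossing and any other
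move removes at most two, so
\begin{equation}\label{eq:basic}
h(\gamma)\;\ge\;\tfrac12\cro(\gamma)+t(\gamma).
\end{equation}

\paragraph{Short untanglings.}
The worst case is well understood. Steinitz's work on convex polyhedra~\cite{SR} implicitly untangles every plane
curve with $\nu$ crossings in $O(\nu^2)$ moves. His untangling is \emph{monotone}: no move creates a crossing. Chang
and Erickson~\cite{CE} proved that the maximum of $h$ is $\Theta(\nu^{3/2})$, and Aranguri, Chang and
Fridman~\cite{ACF} reached this bound with monotone untanglings. Without loop moves, that is, for \emph{regular}
homotopy, Nowik~\cite{Nowik} showed that the worst case is $\Theta(\nu^2)$. Curves considered up to loop and bigon
moves are called \emph{doodles}~\cite{FT,Khovanov}, and $t$ plays the role of an unknotting number for them. Whether
$t(\gamma)=0$ can be decided by removing loops and bigons greedily~\cite{Khovanov,IT}. None of these results finds
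the best untangling of a given curve. To our knowledge, the complexity of computing $h$ or $t$ has been open.

\paragraph{Curves versus knots.}
Homotopy moves are the shadows of Reidemeister moves, and for these the question has been answered. Koenig and
Tsvietkova~\cite{KT} proved that the Reidemeister distance between two diagrams of an unlink is NP-hard to compute.
De Mesmay, Rieck, Sedgwick and Tancer~\cite{MRST} proved NP-hardness for untangling a diagram of the unknot, and
Legrand-Duchesne, Rai and Tancer~\cite{LRT} determined the parameterized complexity of that problem. These lower
bounds use the fact that a bigon of a diagram can be removed only if the same strand passes over at both corners. In
a curve every empty bigon can be removed, so they do not apply to $h$.

\paragraph{Related results.}
On orientable surfaces, curves can be brought into minimal position in polynomial time~\cite{CM}. Some other
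optimization problems on curves are known to be hard, among them finding an isotopic polygon with the fewest
vertices~\cite{Erickson} and pinning a multicurve with the fewest punctures~\cite{SSS}. Finding short sequences of
moves between triangulations of a $3$-manifold is NP-hard too~\cite{TT}. The work closest to ours is that of
Marc~\cite{Marc}, who proved that the triangle-flip distance between two wiring diagrams is NP-hard to compute. In
his problem the strands are labelled, the target is prescribed, and no crossing is ever created or removed.

\paragraph{Results for plane curves.}
The problem $\UNT$ asks, for a curve $\gamma$ in the plane and an integer $K$, whether $h(\gamma)\le K$. The curve is
given as a $4$-regular plane graph. We write $\VC(G)$ for the size of a smallest vertex cover of a graph $G$.

\begin{mainA}
Let $G$ be a graph with $n\ge1$ vertices and edge set $E$. Put $m=3n+|E|$ and $d_G=3n(m-3)+6|E|$. There is a plane
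curve $\gamma_G$ with $O(m^4)$ crossings, computable in polynomial time, such that
\[
t(\gamma_G)=d_G+2\VC(G),\qquad h(\gamma_G)=\tfrac12\cro(\gamma_G)+d_G+2\VC(G).
\]
Both minima are attained by one untangling that uses only the moves \mv20 and \mv33 (Theorem~\ref{thm:formula}).
\end{mainA}

\begin{mainB}
For a plane curve $\gamma$ and an integer $K$ in binary, it is NP-complete to decide whether $\gamma$ has
\begin{enumerate}
\item[(i)] an untangling with at most $K$ moves, which is the problem $\UNT$;
\item[(ii)] a monotone untangling with at most $K$ moves;
\item[(iii)] an untangling with at most $K$ moves, none of which is a loop move.
\end{enumerate}
It is NP-hard to decide whether $t(\gamma)\le K$ (Theorem~\ref{thm:np}).
\end{mainB}

\paragraph{Surfaces, pseudocircles and knots.}
The same instances work in three neighbouring settings. A knot diagram is \emph{descending} if, starting from some
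base point, one reaches every crossing first along its overpass. Such a diagram always represents the unknot.
Part~(iii) below strengthens the theorem of~\cite{MRST}.

\begin{mainC}
The least number of moves in an untangling, and the least number of triangle moves, are both NP-hard to compute for
\begin{enumerate}
\item[(i)] contractible curves on any fixed surface;
\item[(ii)] arrangements of simple closed curves in the plane, every two of which cross exactly twice;
\item[(iii)] descending knot diagrams, with Reidemeister moves in place of homotopy moves
\end{enumerate}
(Corollaries~\ref{cor:surface}, \ref{cor:circles} and~\ref{cor:knots}).
\end{mainC}

\paragraph{Ideas.}
Marc~\cite{Marc} encodes $G$ in two wiring diagrams $W,W'$ that disagree on $d_G$ triples of wires, each of which
has to be flipped. A vertex is a triangle that may be flipped and later restored, at a cost of two moves. An edge is
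a gadget on seven wires that costs two extra moves unless one of its endpoints has paid. Placing $W$ next to the
mirror image of $W'$ gives a tangle that can be undone with $d_G+2\VC(G)$ triangle moves. We need the matching lower
bound for a closed curve, and there are two obstacles.

First, a homotopy need not pass through wiring diagrams. Wires may turn back, cross themselves and cross each other
many times, so the analysis of the gadget in~\cite{Marc} does not apply. We look instead at the surface swept out by
the homotopy. If each wire sweeps out its own sheet, then every point has a side, modulo $2$, with respect to every
sheet. Following these sides along the curves where two sheets meet shows that each gadget still forces two extra
triple points (Section~\ref{sec:gadget}).

Second, in a single curve the wires have no identity: crossings slide freely from one wire to the next, and there is
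only one surface. We therefore wind a long spiral around the tangle. Its crossings have many different winding
numbers, and a triangle move disturbs only two of these values. The undisturbed crossings are paired up by disjoint
arcs in the surface, and the order in which the curve visits them forces the intended pairing in some place. Cutting
along the arcs there gives every wire its sheet (Section~\ref{sec:construction}). The spiral itself can be removed
by bigon moves once the tangle is gone.

The two wiring diagrams, the upper bound on their distance and the way a vertex cover is read off from the extra
moves are Marc's. The parity count in Lemma~\ref{lem:parity} is a form of the invariant of Fenn and Taylor~\cite{FT},
and our double arcs are relatives of the separatrices of Autord and Dehornoy~\cite{AD}. Alexander numberings of
surfaces are treated in~\cite{CKS}. Pairing crossings along double curves goes back to Carter~\cite{Carter} and also
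underlies the twins of~\cite{MRST}. Our contributions are the lower bound for the gadget under arbitrary homotopies
and the spiral that recovers the sheets.

\paragraph{Organization.}
Section~\ref{sec:prelim} describes the surface traced by an untangling. Section~\ref{sec:gadget} analyses the gadget,
Section~\ref{sec:construction} builds $\gamma_G$, and Section~\ref{sec:main} proves Theorems~A and~B. Theorem~C is
proved in Section~\ref{sec:other}, and open problems are collected in Section~\ref{sec:remarks}.

\section{Curves, homotopies and traces}\label{sec:prelim}

An untangling in the plane is also one in the sphere $S^2=\mathbb R^2\cup\{\infty\}$. We prove lower bounds in the
sphere and upper bounds in the plane. A \emph{multicurve} is defined like a curve, with a finite union $\mathcal S$ of
circles as its domain. The two preimages of a crossing are its \emph{visits}. If $p$ is one of them, $\bar p$ denotes
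the other. We write $[m]=\{1,\dots,m\}$ and abbreviate a set $\{a,b,c\}$ to $abc$, in any order.

\subsection{The trace of an untangling}

We recall a standard picture; see~\cite{CS}. An untangling of a multicurve $\gamma$ is realized by a generic homotopy
$(\gamma_\tau)_{0\le\tau\le1}$ with $\gamma_0=\gamma$. Its \emph{trace} is the map
\[
f\colon \mathcal A=\mathcal S\times[0,1]\longrightarrow S^2\times[0,1],\qquad
f(\theta,\tau)=(\gamma_\tau(\theta),\tau).
\]
We identify $\mathcal S$ and $S^2$ with their copies at time $0$. The trace is a generic surface. It has one
\emph{branch point} (a Whitney umbrella) for each loop move, and elsewhere it looks locally like one, two or three
coordinate planes. The points where three planes meet are the \emph{triple points}. There is exactly one for each
triangle move.

The self-intersections form \emph{double curves}, which we follow straight through the triple points. A bigon move is
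just a local extremum of time on a double curve. Since $\gamma_1$ has no crossings, a double curve is either closed,
or each of its ends is a crossing of $\gamma$ or a branch point. Exactly one end lies at each crossing of $\gamma$. A
double curve has two preimage curves in $\mathcal A$, which join when it ends at a branch point. Preimage curves cross
each other or themselves only over triple points.

\subsection{Sheets and sides}

\begin{definition}\label{def:sheet}
A \emph{sheet} is a compact subsurface $\Sigma\subseteq\mathcal A$, not necessarily connected, whose frontier in
$\mathcal A$ is either empty or the full preimage of one double curve without triple points and branch points.
\end{definition}

\begin{lemma}[sides]\label{lem:sides}
For every sheet $\Sigma$ there is a locally constant function $\eps$ from the complement of $f(\Sigma)$ in
$S^2\times[0,1]$ to $\mathbb Z/2$ that changes at every transverse passage through $f|_\Sigma$.
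\end{lemma}
\begin{proof}
The two frontier curves, if present, have the same image. Hence $f|_\Sigma$ is a cycle modulo $2$ relative to
$S^2\times\{0,1\}$. As $S^2\times[0,1]$ is simply connected, every generic closed path crosses this cycle an even
number of times. Let $\eps(x)$ be the parity of the number of such crossings on a generic path from a fixed point
to~$x$.
\end{proof}

\subsection{Levels and chords}

Now let $\gamma$ be a single curve, so that $\mathcal A$ is an annulus. An \emph{Alexander numbering} assigns
integers to the faces of $\gamma$ so that the number grows by $1$ when $\gamma$ is crossed from its left to its
right. Up to an additive constant it is the negative of the winding number. Fix one. The four corners at a crossing
carry the numbers $c-1,c,c+1,c$ for some $c$. We call $c$ the \emph{level} of the crossing and of its two visits.

\begin{lemma}[chords]\label{lem:chords}
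Consider an untangling of $\gamma$ with at most $k$ triangle moves. There is a set of at most $2k$ \emph{spoiled}
levels such that a double curve starting at a crossing of unspoiled level contains no triple point. The preimages of
these double curves are pairwise disjoint simple arcs, the \emph{chords}, which match the visits of unspoiled level
in pairs. Write $p\sim q$, and call $q$ the \emph{partner} of $p$, if a chord joins $p$ and $q$. Then:
\begin{itemize}
\item[(M1)] partners have the same level;
\item[(M2)] the ends of two chords never alternate along $\mathcal S$;
\item[(M3)] if $p\sim q$, then $\bar p\sim\bar q$.
\end{itemize}
\end{lemma}
\begin{proof}
The annulus $\mathcal A$ is oriented, so the argument of Lemma~\ref{lem:sides} with integer coefficients extends the
numbering to the complement of the trace. This gives a level to every piece of a double curve between triple points.
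The eight octants at a triple point carry four consecutive numbers $c-1,\dots,c+2$, and each of the six pieces that
leave it has level $c$ or $c+1$. Declare these two levels spoiled. A double curve keeps its initial level until its
first triple point, so it has no triple point if that level is unspoiled.

Such a double curve ends at another crossing of the same level or at a branch point. In the first case its two
preimages join the visits of one crossing to those of the other. In the second case they form one arc from a visit
$p$ to $\bar p$. This proves (M1) and (M3). The arcs are simple and disjoint because they lie over no triple point.
Capping the boundary circle $\mathcal S\times\{1\}$ turns $\mathcal A$ into a disc, and (M2) follows.
\end{proof}

By (M2), if $p\sim q$, then every visit of unspoiled level between $p$ and $q$ has its partner between $p$ and $q$.
We use this several times below.

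\section{The gadget}\label{sec:gadget}

\subsection{The tangle of a graph}

A \emph{wiring diagram} consists of $m$ wires that run monotonically from left to right, every two crossing exactly
once and no three in one point. They are numbered $1,\dots,m$ downwards at their left ends. Three wires $a<b<c$ can
be arranged in two ways. In one of them the crossing of $a$ and $b$ lies above $c$, that of $a$ and $c$ lies below
$b$, and that of $b$ and $c$ lies above $a$. In the other all three relations are reversed. This is the
\emph{orientation} of the triple $abc$. We use the following result.

\begin{theorem}[Marc~\cite{Marc}]\label{thm:marc}
Given a graph $G$ with vertex set $[n]$ and edge set $E$, one can construct in polynomial time two wiring diagrams
$W,W'$ on $m=3n+|E|$ wires, and a partition of the wires into \emph{blocks} $X_u$ $(u\in[n])$ of three wires and
single wires $p_e$ $(e\in E)$, with the following properties. Let $D$ be the set of triples that are oriented
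differently in $W$ and $W'$.
\begin{enumerate}
\item[(a)] We have $|D|=d_G$, and $d_G+2\VC(G)$ triangle moves suffice to turn $W$ into $W'$.
\item[(b)] For an edge $e=uw$, renumber the wires of $A_e=X_u\cup\{p_e\}\cup X_w$ as $1,\dots,7$ in increasing order.
The triples of $A_e$ that are not in $D$ are exactly
\[
123,\quad 567,\quad 147,\quad 246,\quad 345 .
\]
In $W$, wire $4$ meets the wires $7,1,2,6,5,3$ in this order, wire $1$ meets $2,3,4$ in this order, and wire $5$
meets $6,7,4$ in this order.
\end{enumerate}
\end{theorem}

Part (a) is contained in~\cite[Thm.~A]{Marc}. Part (b) describes the two gadget words of~\cite[Def.~3.1 and
Table~2]{Marc}, which are the restrictions of $W$ and $W'$ to $A_e$ by~\cite[Cor.~4.7]{Marc}.

Let $T$ be the tangle drawn in a rectangle, the \emph{box}, by continuing $W$ with the left--right mirror image of
$W'$. Every wire leaves the box at the height at which it entered. Two wires $a,b$ cross twice, at a point $x_{ab}$
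in the left half and at a point $y_{ab}$ in the right half. The reflection preserves above and below, so
\begin{equation}\label{eq:D}
x_{ab}\text{ and }y_{ab}\text{ lie on opposite sides of wire }c\quad\Longleftrightarrow\quad abc\in D .
\end{equation}

\subsection{Double arcs}

For the rest of this section, fix a multicurve $\gamma$ that meets the box exactly in $T$, and an untangling of
$\gamma$ in the sphere.

\begin{definition}\label{def:span}
Pairwise disjoint sheets $\Sigma_1,\dots,\Sigma_m$ \emph{span} $T$ if $\Sigma_a$ contains the interval of
$\mathcal S$ that forms wire $a$ of $T$, and every crossing of $\gamma$ whose visits lie in two different sheets is
in the box.
\end{definition}

Suppose that such sheets are given, and let $\eps_a$ be the function of Lemma~\ref{lem:sides} for $\Sigma_a$. In the
box, $\eps_a$ takes one value above wire $a$ and the other value below it. For distinct $a,b,c$, a triple point has
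\emph{type} $abc$ if it has a preimage in each of $\Sigma_a,\Sigma_b,\Sigma_c$. Let $k_{abc}$ be the number of such
points.

Call a double curve an \emph{$ab$-curve} if one of its preimages runs in $\Sigma_a$ and the other in $\Sigma_b$,
where $a\ne b$. This property cannot change along the curve, since no other preimage curve meets the frontier of a
sheet. An $ab$-curve does not end at a branch point, because the sheets are disjoint. Its only possible ends are
therefore $x_{ab}$ and $y_{ab}$. So exactly one $ab$-curve is not closed. We call it the \emph{double arc}
$\lambda_{ab}$ and direct it from $x_{ab}$ to $y_{ab}$. Along an $ab$-curve, $\eps_c$ changes exactly at the triple
points of type $abc$, and each of these points is passed exactly once by the $ab$-curves.

\begin{lemma}[parity]\label{lem:parity}
The number $k_{abc}$ is odd if and only if $abc\in D$. If $k_{abc}=1$, the triple point of type $abc$ lies on each
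of $\lambda_{ab}$, $\lambda_{ac}$ and $\lambda_{bc}$.
\end{lemma}
\begin{proof}
On a closed $ab$-curve, $\eps_c$ changes an even number of times. By~\eqref{eq:D}, it changes an odd number of times
on $\lambda_{ab}$ exactly when $abc\in D$. This gives the first claim, and shows that a unique point of type $abc$
lies on $\lambda_{ab}$. The other two pairs are symmetric.
\end{proof}

When $k_{abc}=1$, we denote this triple point by $\langle abc\rangle$.

\begin{lemma}[forced order]\label{lem:order}
Let $a,b,c,d$ be distinct wires with $k_{abc}=k_{abd}=1$ and $k_{acd}=0$. Suppose that in $W$ the wire $a$ does not
meet $d$ between its crossings with $b$ and $c$. Then $\langle abc\rangle$ precedes $\langle abd\rangle$ on
$\lambda_{ab}$.
\end{lemma}
\begin{proof}
Since $k_{acd}=0$, the function $\eps_d$ is constant on $\lambda_{ac}$, which contains $\langle abc\rangle$. Together
with the assumption on wire $a$ this gives
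\[
\eps_d(\langle abc\rangle)=\eps_d(x_{ac})=\eps_d(x_{ab}).
\]
On $\lambda_{ab}$ the function $\eps_d$ changes only once, at $\langle abd\rangle$. It still has its initial value at
$\langle abc\rangle$, so that point comes first.
\end{proof}

\subsection{Counting triple points}

\begin{proposition}[the gadget]\label{prop:gadget}
For every edge $e$ of $G$, some triple $abc\subseteq A_e$ has $k_{abc}\ge2$.
\end{proposition}
\begin{proof}
Suppose not, and number $A_e$ as in Theorem~\ref{thm:marc}(b). By Lemma~\ref{lem:parity}, $k_{abc}=0$ for the five
triples listed there and $k_{abc}=1$ for the other thirty. We apply Lemma~\ref{lem:order} once for each of the five.
\begin{center}\small
\begin{tabular}{cccl}\toprule
$(a,b,c,d)$ & triple $acd$ & order along wire $a$ & conclusion\\\midrule
$(4,1,5,3)$ & $345$ & $1,5,3$ & $\langle145\rangle$ precedes $\langle134\rangle$ on $\lambda_{14}$\\
$(1,4,3,2)$ & $123$ & $2,3,4$ & $\langle134\rangle$ precedes $\langle124\rangle$ on $\lambda_{14}$\\
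$(4,1,2,6)$ & $246$ & $1,2,6$ & $\langle124\rangle$ precedes $\langle146\rangle$ on $\lambda_{14}$\\\midrule
$(4,5,1,7)$ & $147$ & $7,1,5$ & $\langle145\rangle$ precedes $\langle457\rangle$ on $\lambda_{45}$\\
$(5,4,7,6)$ & $567$ & $6,7,4$ & $\langle457\rangle$ precedes $\langle456\rangle$ on $\lambda_{45}$\\\bottomrule
\end{tabular}
\end{center}
The function $\eps_6$ changes on $\lambda_{14}$ only at $\langle146\rangle$, and on $\lambda_{45}$ only at
$\langle456\rangle$. Both arcs reach $\langle145\rangle$ earlier, so
$\eps_6(x_{14})=\eps_6(\langle145\rangle)=\eps_6(x_{45})$. But wire $4$ crosses wire $6$ exactly once between
$x_{14}$ and $x_{45}$, a contradiction.
\end{proof}

The next proof is the charging argument of~\cite[Prop.~5.1]{Marc}, applied to triple points.

\begin{proposition}\label{prop:count}
If the trace of an untangling has sheets that span $T$, then the untangling has at least $d_G+2\VC(G)$ triangle
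moves.
\end{proposition}
\begin{proof}
Let $Y$ be the set of triples with $k_{abc}\ge2$. By Lemma~\ref{lem:parity} there are at least $|D|+2|Y|$ triple
points. For each triple of $Y$ we choose at most one vertex of $G$. If the triple is a block $X_u$, we choose $u$.
Any other triple lies in at most one set $A_e$, because two such sets meet in a block or not at all. If it lies in
$A_e$, we choose an endpoint of $e$.

By Proposition~\ref{prop:gadget}, every $A_e$ contains a triple of $Y$, and in both cases the vertex chosen for that
triple is an endpoint of $e$. So the chosen vertices cover all edges, and $|Y|\ge\VC(G)$.
\end{proof}

\section{The construction}\label{sec:construction}

We now extend $T$ to a single curve $\gamma_G$ such that every untangling with few triangle moves has sheets
spanning $T$. Put
\[
k=d_G+2n,\qquad M=(m+1)(2k+m+4),\qquad N=M+m .
\]

\subsection{Circles and joints}

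All circles below are drawn as rectangles, apart from their passage through the box, and are oriented
counterclockwise (Figure~\ref{fig:curve}).

\paragraph{The wires.}
Add a straight wire $0$ just above the box. Prolong the wires $0,\dots,m$ horizontally on both sides, and close each
wire $i$ over the top to a circle $O_i$ that has the wire as its bottom side. Outside the box these circles are
disjoint, with $O_0$ innermost and $O_m$ outermost.

\paragraph{The rings.}
Draw $M$ nested circles $C_1,\dots,C_M$ around the box, the \emph{rings}, with $C_1$ innermost. Their top sides lie
inside $O_0$ and their bottom sides lie below wire $m$. Thus every ring crosses every wire once on each side of the
box. Put $C_{M+1+i}=O_i$ for $0\le i\le m$. The top sides of $C_1,\dots,C_{N+1}$ lie one above the other, in this
order.

\paragraph{The spare circles.}
Inside $O_m$ and to the left of $O_{m-1}$, draw $N$ nested circles $C'_1,\dots,C'_N$ that meet no other circle, with
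$C'_1$ innermost. Put $C'_{N+1}=O_m$. These circles will let us finish the untangling without loop moves.

\paragraph{The joints.}
For $c\in[N]$, take two short parallel segments on the top sides of $C_c$ and $C_{c+1}$ and replace them by two
segments that cross. Call this crossing the \emph{joint} $z_c$, and place $z_{c+1}$ to the left of $z_c$. In the same
way connect $C'_c$ and $C'_{c+1}$ by a joint $z'_c$. Each joint merges two components, and the result is a single
curve $\gamma_G$ with
\begin{equation}\label{eq:size}
\cro(\gamma_G)=m(m-1)+2M(m+1)+2N=O(m^4).
\end{equation}
We regard the drawing as lying on the sphere, and we make $\gamma_G$ a plane curve by choosing the point $\infty$
inside $C'_1$. Words such as ``inside'' and ``left'' continue to refer to the drawing.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (-3,1) rectangle (3,2.4);
\draw[thick] (-3.4,0.4) rectangle (3.4,2.8);
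\draw[thick] (-7.4,0) rectangle (3.8,3.2);
\draw[thick,blue!70!black] (-1.8,-0.6) rectangle (1.8,1.6);
\draw[thick,blue!70!black] (-2.2,-1) rectangle (2.2,2);
\foreach \q in {1,...,4}
  \draw[thick,red!70!black] ({-5.8-0.3*\q},{1.5-0.3*\q}) rectangle ({-5+0.3*\q},{1.2+0.4*\q});
\foreach \q in {1,...,4} \foreach \x in {2-0.8*\q,-4.6-0.4*\q} {
  \begin{scope}[shift={({\x},{1.2+0.4*\q})}]
  \fill[white] (-0.15,-0.05) rectangle (0.15,0.45);
  \draw[thick] (-0.15,0)--(0.15,0.4) (-0.15,0.4)--(0.15,0);
  \end{scope}}
\foreach \q in {1,...,4} \node[font=\scriptsize] at ({2.35-0.8*\q},{1.4+0.4*\q}) {$z_{\q}$};
\filldraw[fill=black!10] (-1,-0.3) rectangle (1,0.7);
\node at (0,0.2) {$T$};
\foreach \y/\q in {1/0,0.4/1,0/2} {
  \draw[thick,->] (2.4,\y)--(2.8,\y);
  \node[font=\scriptsize] at (2.5,{\y+0.17}) {$\q$};}
\node[font=\scriptsize] at (-5.5,1.4) {$\infty$};
\end{tikzpicture}
\caption{The layout of $\gamma_G$, shown schematically with the wires $0,1,2$ and two rings. The circles $O_i$ are
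black, the rings blue and the spare circles red.}\label{fig:curve}
\end{figure}

\subsection{Visits and levels}

Ring $j$ crosses wire $i$ once on the left of the box and once on the right. Let $\ell_i^j$ and $r_i^j$ be the visits
of these two crossings along the wire, and $L_i^j$ and $R_i^j$ their visits along the ring. Let $o_c$ be the visit of
$z_c$ at which the curve passes outwards, from $C_c$ to $C_{c+1}$, and $s_c$ the visit at which it passes inwards.
Define $o'_c$ and $s'_c$ likewise for $z'_c$. Along wire $i$ and along ring $j$ the visits come in the orders
\[
P_i=\ell_i^M\cdots\ell_i^1\;(\text{visits in the box})\;r_i^1\cdots r_i^M,\qquad
Q_j=L_0^j\cdots L_m^j\;R_m^j\cdots R_0^j .
\]
The whole curve reads
\begin{equation}\label{eq:word}
o_1\cdots o_N\;\;s'_N\cdots s'_1\;\;o'_1\cdots o'_N\;\;P_m\,s_N\,P_{m-1}\cdots P_1\,s_{M+1}\,P_0\;\;
\underbrace{s_M\,Q_M\;s_{M-1}\,Q_{M-1}\cdots s_1\,Q_1}_{\text{the \emph{spiral}}}.
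\end{equation}
From now on ``before'' and ``between'' refer to this linear order.

Give a point the number $N+1-i$ if it lies inside exactly $i$ of the circles. This is an Alexander numbering of
$\gamma_G$. The corners of a crossing of ring $j$ with wire $i$ lie inside $(M-j)+(m-i)$ circles, plus $0$, $1$ or
$2$ of the two that cross there. So this crossing has level $i+j$. In the same way $z_c$ and $z'_c$ have level $c$.
The box lies inside all rings, so its crossings have level at most $m$. Hence, for $m<c\le M$, the visits of level
$c$ are, in order,
\begin{equation}\label{eq:level}
o_c,\;s'_c,\;o'_c,\quad \ell_m^{c-m},r_m^{c-m},\dots,\ell_0^{c},r_0^{c},\quad
s_c,\quad L_0^{c},R_0^{c},\dots,L_m^{c-m},R_m^{c-m}.
\end{equation}

\subsection{Recovering the sheets}

Fix an untangling of $\gamma_G$ in the sphere with at most $k$ triangle moves, and take the spoiled levels and the
chords from Lemma~\ref{lem:chords}. By (M1) and (M2), an even number of terms of~\eqref{eq:level} lies between two
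partners. This gives:
\begin{itemize}
\item[(M4)] at an unspoiled level $c$ with $m<c\le M$, every chord joins a visit named $o$, $o'$, $r$ or $L$ to a
visit named $s'$, $\ell$, $s$ or $R$.
\end{itemize}
Call such a level \emph{exceptional} if one of the visits $L_i^{c-i}$ has its partner outside the spiral.

\begin{lemma}\label{lem:exceptional}
At most $(m+1)(m+2)$ levels are exceptional.
\end{lemma}
\begin{proof}
By (M4), a partner of $L_i^{c-i}$ outside the spiral is $s'_c$ or one of the $m+1$ visits $\ell_{a}^{c-a}$. So there
are $(m+1)(m+2)$ possibilities for the index $i$ together with the kind of the partner. Suppose that the same
possibility occurs at two levels $c>c'$, with partners $p$ and $p'$. In~\eqref{eq:word} the visits $s'$, the visits
$\ell_a$ for fixed $a$, and the visits $L_i$ for fixed $i$ each appear in order of decreasing level. So the four
visits come in the order $p,\,p',\,L_i^{c-i},\,L_i^{c'-i}$, contrary to (M2).
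\end{proof}

\begin{lemma}[forced chords]\label{lem:forced}
There is an unspoiled level $c$ with $2m<c\le M$ such that
\[
L_i^{c-i}\sim R_i^{c-i}\quad\text{and}\quad \ell_i^{c-i}\sim r_i^{c-i}\qquad\text{for all }i\in[m].
\]
\end{lemma}
\begin{proof}
Choose $c$ with $2m<c\le M$ such that the levels $c-m,\dots,c$ are unspoiled and $c$ is not exceptional. This is
possible: by Lemmas~\ref{lem:chords} and~\ref{lem:exceptional}, the two conditions exclude at most
$2k(m+1)+(m+1)(m+2)=M-2m-2$ values.

\emph{Claim: if a chord of level $c$ has both ends in the spiral, then no visit $s_j$ lies strictly between its
ends.} Suppose otherwise, and take the smallest such $j$, which is the last such visit. By~\eqref{eq:level} we have
$c-m\le j<c$. So the levels $j$ and $j+1$ are unspoiled and larger than $m$. Let $I$ be the interval of visits from
one end of the chord to the other, ends included. It contains the partners of all its visits of unspoiled level, and
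it contains $s_j$ and its predecessor $R_0^{j+1}$.

By the choice of $j$, the last visit of $I$ lies in $Q_j$. It has level $c>j$, so it comes before the final visit
$R_0^j$ of $Q_j$. By~\eqref{eq:level}, the only visits of level $j$ in $I$ are then $s_j$ and $L_0^j$. Hence
$s_j\sim L_0^j$, and (M3) gives
\[
o_j\sim\ell_0^j .
\]
The partner of $R_0^{j+1}$ lies in $I$, and so in the spiral. By (M4) it is $L_a^{j+1-a}$ for some $a$, and (M3) gives
\[
\ell_a^{j+1-a}\sim r_0^{j+1}.
\]
Now $\ell_a^{j+1-a}$ comes before $\ell_0^j$: for $a\ge1$ because $P_a$ precedes $P_0$, and for $a=0$ by the order
within $P_0$. So the four visits appear in the order $o_j,\,\ell_a^{j+1-a},\,\ell_0^j,\,r_0^{j+1}$. This contradicts
(M2) and proves the claim.

Let $i\in[m]$. As $c$ is not exceptional, the partner of $L_i^{c-i}$ is $s_c$ or some $R_a^{c-a}$. It is not $s_c$,
since $s_{c-i}$ would lie strictly between the two. It is not $R_a^{c-a}$ with $a\ne i$, since some $s_j$ separates
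$Q_{c-a}$ from $Q_{c-i}$. So $L_i^{c-i}\sim R_i^{c-i}$, and the second relation follows from (M3).
\end{proof}

\begin{proposition}\label{prop:sheets}
The trace of every untangling of $\gamma_G$ in the sphere with at most $k$ triangle moves has sheets that span $T$.
\end{proposition}
\begin{proof}
Take $c$ from Lemma~\ref{lem:forced}. For $i\in[m]$, let $F_i$ be the closed part of $\mathcal A$ bounded by the
chord $\ell_i^{c-i}\sim r_i^{c-i}$ that contains the interval of $P_i$ between its ends. Let $H_i$ be defined in the
same way by the chord $L_i^{c-i}\sim R_i^{c-i}$ and the interval of $Q_{c-i}$ between its ends. The $2m$ chords are
pairwise disjoint, and so are the $2m$ intervals. Hence the $2m$ parts are pairwise disjoint, as one sees in the
disc obtained by capping $\mathcal A$.

Put $\Sigma_i=F_i\cup H_i$. Its two chords form the preimage of one double curve, which joins the two crossings of
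wire $i$ with ring $c-i$ and has no triple point. So $\Sigma_i$ is a sheet, and it contains wire $i$ of $T$.

Outside the box, the visits in the parts $F_i$ are of the form $\ell$ or $r$ and have level at most $c$. The visits in
the parts $H_i$ are of the form $L$ or $R$ and have level at least $c$. So a crossing outside the box with both visits
in the sheets has level exactly $c$. It is then a crossing of some wire $i$ with ring $c-i$, and both of its visits
lie in $\Sigma_i$. Thus the sheets span $T$.
\end{proof}

\section{Shortest untanglings}\label{sec:main}

\begin{proposition}[lower bound]\label{prop:lower}
Every untangling of $\gamma_G$ in the sphere has at least $d_G+2\VC(G)$ triangle moves.
\end{proposition}
\begin{proof}
If it has more than $k=d_G+2n$ triangle moves, this holds because $\VC(G)\le n$. Otherwise apply
Propositions~\ref{prop:sheets} and~\ref{prop:count}.
\end{proof}

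\begin{proposition}[upper bound]\label{prop:upper}
The curve $\gamma_G$ has an untangling in the plane that consists of $d_G+2\VC(G)$ moves \mv33 and
$\frac12\cro(\gamma_G)$ moves \mv20. The loop $C'_1$ is not a side of any face that is flipped or removed.
\end{proposition}
\begin{proof}
\emph{Phase 1: the box.} By Theorem~\ref{thm:marc}(a), $d_G+2\VC(G)$ triangle moves turn the left half of $T$ into
$W'$. The two halves are then mirror images, and their crossings cancel in pairs by moves \mv20, starting in the
middle. Afterwards all wires are straight.

\emph{Phase 2: the rings.} The bottom of $C_1$ now bounds an empty bigon with wire $m$. Remove it, and continue to
lift the bottom of $C_1$ across the wires $m-1,\dots,0$, with one move \mv20 for each wire. Do the same with
$C_2,\dots,C_M$ in this order, keeping the rings nested. Only the joints remain.

\emph{Phase 3: the joints.} Let $\delta_c$ be the curve formed by one outer circle and two disjoint nests of $c$
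circles inside it, connected by joints as in the construction. We have reached $\delta_N$. The visits of $\delta_c$
are
\[
o_1\cdots o_c\;\;s'_c\cdots s'_1\;\;o'_1\cdots o'_c\;\;s_c\cdots s_1 .
\]
On the sphere, the face outside the outer circle is a bigon with corners $z_c$ and $z'_c$, whose sides run from $o_c$
to $s'_c$ and from $o'_c$ to $s_c$. Removing it fuses the outermost circles of the two nests into a new outer circle
and gives $\delta_{c-1}$. After $N$ such moves we reach the simple curve $\delta_0$.

None of the faces used has $C'_1$ as a side or contains the point $\infty$ inside it. So all moves take place in the
plane. All crossings are removed by moves \mv20 and none is created, which gives the count.
\end{proof}

\begin{theorem}\label{thm:formula}
Both in the plane and in the sphere,
\[
t(\gamma_G)=d_G+2\VC(G),\qquad h(\gamma_G)=\tfrac12\cro(\gamma_G)+d_G+2\VC(G),
\]
and the untangling of Proposition~\ref{prop:upper} attains both values.
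\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper} with~\eqref{eq:basic}.
\end{proof}

\begin{theorem}\label{thm:np}
$\UNT$ is NP-complete, and so are its variants for monotone untanglings and for untanglings without loop moves.
Deciding whether $t(\gamma)\le K$ is NP-hard.
\end{theorem}
\begin{proof}
Let $(G,b)$ be an instance of the NP-complete problem \textsc{Vertex Cover}~\cite{Karp}. By Theorem~\ref{thm:marc}
and~\eqref{eq:size}, the curve $\gamma_G$ can be built in polynomial time. By Theorem~\ref{thm:formula}, each of the
conditions
\[
t(\gamma_G)\le d_G+2b,\qquad h(\gamma_G)\le\tfrac12\cro(\gamma_G)+d_G+2b
\]
is equivalent to $\VC(G)\le b$. The optimal untangling is monotone and has no loop move, so the same reduction
applies to the two variants.

For membership, let $\gamma$ have $\nu$ crossings. It has a monotone untangling with $O(\nu^2)$ moves (\cite{SR}; see
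\cite[Sect.~1.1]{CE}). If it has an untangling without loop moves, then it has one with $O(\nu^2)$
moves~\cite[Thm.~2.2]{Nowik}. In all three problems a shortest admissible untangling therefore has polynomial length.
Each move adds at most two crossings, so the list of intermediate curves and moves is a certificate that can be
checked in polynomial time.
\end{proof}

\section{Surfaces, pseudocircles and knot diagrams}\label{sec:other}

\begin{corollary}\label{cor:surface}
On every fixed surface, $h$ and $t$ are NP-hard to compute for contractible curves.
\end{corollary}
\begin{proof}
Draw the plane curve $\gamma_G$ in an open disc of the surface. The untangling of Proposition~\ref{prop:upper} can be
carried out in this disc.

Conversely, lift any untangling to the universal cover of the interior of the surface, which is the plane or the
sphere, starting from one lift of $\gamma_G$. A move takes place in a small disc that meets the curve in at most
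three strands. If these strands lift to the same copy of the disc, the lifted curve undergoes the same move.
Otherwise it changes by an isotopy. The final lift is simple, so Proposition~\ref{prop:lower} applies. With
\eqref{eq:basic}, the formulas of Theorem~\ref{thm:formula} therefore hold on the surface.
\end{proof}

\begin{corollary}\label{cor:circles}
The numbers $h$ and $t$ are NP-hard to compute for arrangements of simple closed curves in the plane, every two of
which cross exactly twice.
\end{corollary}
\begin{proof}
The circles $O_1,\dots,O_m$, taken alone and without joints, form such an arrangement. In the trace of any
untangling, the $m$ annuli are sheets with empty frontier, and they span $T$. Proposition~\ref{prop:count},
inequality~\eqref{eq:basic} and Phase~1 of Proposition~\ref{prop:upper} give $t=d_G+2\VC(G)$ and $h=\binom m2+t$.
\end{proof}

\begin{corollary}\label{cor:knots}
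For descending knot diagrams, it is NP-hard to compute the least number of Reidemeister moves in an untangling, and
the least number of moves of type~III.
\end{corollary}
\begin{proof}
Choose a base point on $C'_1$ and make $\gamma_G$ a descending diagram. Forgetting the overpasses turns Reidemeister
moves into homotopy moves, so the two numbers are at least $h(\gamma_G)$ and $t(\gamma_G)$.

In each move of Proposition~\ref{prop:upper}, the two or three strands involved avoid the base point. They are
therefore linearly ordered along the curve, and each passes over the later ones. So the move is a Reidemeister move,
and the diagram stays descending. Hence both bounds are attained.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{enumerate}
\item \emph{Approximation.} By~\eqref{eq:basic}, the algorithm of~\cite{CE} approximates $h$ within a factor
$O(\sqrt\nu)$ on curves with $\nu$ crossings. In our instances the term $2\VC(G)$ is of lower order, so they do not
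exclude an approximation within any constant factor. Is there one?
\item \emph{Triangle moves alone.} We have not shown that deciding $t(\gamma)\le K$ is in NP. This would follow if the
minimum were always attained by an untangling of polynomial length.
\item \emph{Parameterized complexity.} For knot diagrams, untangling is W[P]-complete when parameterized by the number
of moves beyond half the number of crossings~\cite{LRT}. For $\gamma_G$ this parameter is at least $d_G$, so our
reduction says nothing about small values. What is the answer for curves?
\item \emph{Electrical reduction.} Reducing a plane graph by series--parallel reductions and $\Delta Y$
transformations corresponds to untangling its medial multicurve with a move \mv21 in place of \mv20~\cite{CE}. That
move reconnects the strands, so our sheets are not available. Is it NP-hard to find a shortest electrical reduction?
\end{enumerate}

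\section*{Computations}

The proofs above use no computer. The one finite verification that we import is the sequence of flips behind
Theorem~\ref{thm:marc}(a), which is given explicitly in~\cite{Marc}.

\end{document}
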